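\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Kho}{\overline{\operatorname{Kh}}{}'}
\newcommand{\Hz}{\widetilde{H}_0}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Pretzel links and odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a pretzel link is quasi-alternating if and only if its reduced odd Khovanov homology is free and supported on one diagonal. The same holds for all Montesinos links outside an explicit range of slopes. The obstruction comes from torsion: we determine the integral odd Khovanov homology of all pretzel links with exactly one negative column, and give a closed formula for three columns. This explains, for all $n$, the $n$-torsion that Shumakovitch observed in $P(n,n,-n)$ and $P(n+1,n,-n)$, and exhibits a second family of torsion groups, of order $n^2-1$.
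\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quasi-alternating links are defined by a recursion that ranges over all diagrams of a link. So a single lucky diagram may begin a proof that a link is quasi-alternating, but one is left to ask
\begin{center}\emph{how does one see that a link is not quasi-alternating?}\end{center}
The first answer was homological. Manolescu and Ozsv\'ath showed that the reduced Khovanov homology and the knot Floer homology of a quasi-alternating link each lie on one diagonal \cite{MO}. Their argument also applies to the reduced odd Khovanov homology $\Kho$ of Ozsv\'ath, Rasmussen, and Szab\'o \cite[Section~5]{ORS}. We take integer coefficients and write $\delta=\frac12j-i$, where $i$ and $j$ are the homological and quantum gradings.

\begin{definition}
A link $L$ is \textbf{odd-thin} if $\Kho(L)$ is free abelian and supported in a single $\delta$-grading. It is \textbf{rationally odd-thin} if $\Kho(L)\otimes\Q$ is supported in a single $\delta$-grading.
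\end{definition}

Thus quasi-alternating links are odd-thin. Greene showed that the converse fails for the Montesinos knot $11n50$, using Donaldson's diagonalization theorem \cite{Greene}. With the same tool he completed the classification of quasi-alternating pretzel links begun by Champanerkar and Kofman \cite{CK1}, and Issa later did so for Montesinos links \cite{Issa}.

Even Khovanov homology and knot Floer homology cannot replace gauge theory for pretzel links: both are thin for $P(3,3,-3)$, which is not quasi-alternating. However, Shumakovitch found $3$-torsion in the odd homology of this knot. For small $n$, his computations also gave $n$-torsion off the main diagonal for $P(n,n,-n)$ and $P(n+1,n,-n)$ \cite{Shum}. Ebert and Schelstraete have since produced $n$-torsion for $P(n,n,-n)$ for every $n$, by means of a $\mathfrak{gl}_{1|1}$-action \cite{ES}. This leaves two problems. The first is to compute these groups, as Manion did for the even homology of three-strand pretzel links \cite{Manion}. The second is to decide whether they obstruct \emph{every} pretzel link that is not quasi-alternating. We solve both.

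\begin{theorem}[Detection]\label{thm:pretzel}
A pretzel link, with any number of columns, is quasi-alternating if and only if it is odd-thin.
\end{theorem}

\subsection*{Where the torsion comes from}
The columns of a pretzel link are indexed by non-zero integers, and we allow $\pm1$. Our sign convention is that the $0$-resolution of each crossing in a positive column is the vertical one. The following groups govern the calculation.

\begin{definition}\label{def:M}
Let $k\geq2$, $q\geq1$, and $n_1,\dots,n_k\geq0$. The graded abelian group $M(q;n_1,\dots,n_k)$ is the quotient of $\Z[y_1,\dots,y_k]/(y_1^{n_1+1},\dots,y_k^{n_k+1})$ by the subgroup (not the ideal) spanned by
\begin{align}
&\Big(y_i+q\sum_{j\neq i}y_j\Big)\,y^\beta &&\text{for all $i$ and $\beta$ with $\beta_i=0$,}\tag{A}\label{relA}\\
&q\,y^\beta &&\text{for all $\beta$ with at least two zero entries.}\tag{B}\label{relB}
\end{align}
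The grading is by total degree.
\end{definition}

Write $[n]=1+t+\dots+t^{n-1}$, and set
\[
Y_n=1-t+t[n]\qquad\text{and}\qquad \overline{Y}_n=t^nY_n(t^{-1}).
\]
So $Y_0=1-t$, $Y_1=1$, and $Y_n=1+t^2+\dots+t^n$ for $n\geq2$. Given an orientation of a pretzel link, let $n_\pm$ be the numbers of positive and negative crossings in its standard diagram. By the \textbf{degree} of a homology class we mean $h=i+n_-$. Poincar\'e polynomials record ranks by degree.

\begin{theorem}\label{thm:formula}
Let $L=P(p_1,\dots,p_k,-q)$, where $k\geq2$ and $1\leq q\leq\min p_i$. Then $\Kho(L)$ is supported on the \textbf{upper diagonal} $\delta=\frac12(n_+-q-k)+1$ and the \textbf{lower diagonal} $\delta=\frac12(n_+-q-k)$. Moreover:
\begin{enumerate}
\item The lower diagonal is isomorphic to $M=M(q;p_1-q,\dots,p_k-q)$, with degrees raised by $kq$.
\item The upper diagonal is free. Its Poincar\'e polynomial is $\chi+t^{kq-1}\rho$, where $\rho$ is the Poincar\'e polynomial of $M$ and
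\[
\chi=\frac{\overline{Y}_q\prod_iY_{p_i}-(1-t+t^2)\,t^{k-1}[q]\prod_i[p_i]}{1-t}.
\]
\end{enumerate}
\end{theorem}

If instead $q>\min p_i\geq1$, then $L$ is quasi-alternating, and $\Kho(L)$ is determined by the Jones polynomial and the signature. The borderline case contains both of Shumakovitch's families.

\begin{corollary}\label{cor:borderline}
If $q=\min p_i\geq2$, the lower diagonal is a free $\Z/q$-module of graded rank $t^{kq}\prod_{p_i>q}Y_{p_i-q}$. In particular, it is a single copy of $\Z/n$ for $P(n,n,-n)$ and for $P(n+1,n,-n)$.
\end{corollary}

Up to mirroring, a three-strand pretzel link is quasi-alternating, or the two-component unlink, or one of the links in the next result.

\begin{corollary}[Three strands]\label{cor:three}
Let $L=P(p,r,-q)$ with $2\leq q\leq p\leq r$, and put $W=(1-t+t^2)[q]\overline{Y}_q$.
\begin{enumerate}
\item If $p=q$, the lower diagonal has one copy of $\Z/q$ in degree $2q$ and one in each degree $h$ with $2q+2\leq h\leq q+r$. The upper diagonal has Poincar\'e polynomial $W-t^{2q-1}(1-t)Y_{r-q}$.
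\item If $p=r=q+1$, the lower diagonal consists of $\Z/q$ and $\Z/(q^2-1)$ in degrees $2q$ and $2q+1$. The upper diagonal has Poincar\'e polynomial $W-t^{2q-1}$.
\item Otherwise, the torsion of the lower diagonal consists of $\Z/q$, $\Z/(q^2-1)$, and $\Z/q$ in degrees $2q$, $2q+1$, and $2q+2$. The lower and upper diagonals have Poincar\'e polynomials
\[
t^{2q}\big(Y_{p-q}Y_{r-q}-1-t^2\big)\qquad\text{and}\qquad W-t^{2q-1}-t^{2q+1}.
\]
\end{enumerate}
\end{corollary}

Integer coefficients are essential in Theorem~\ref{thm:pretzel}, and we can say exactly what is lost over $\Q$.

\begin{theorem}\label{thm:rational}
A pretzel link is rationally odd-thin but not quasi-alternating if and only if it or its mirror is $P(p_1,\dots,p_k,-q)$, where $k,q\geq2$ and the two smallest entries $p\leq p'$ among the $p_i$ satisfy
\[
p=q\qquad\text{or}\qquad (p,p')\in\{(q+1,q+1),(q+1,q+2)\}.
\]
\end{theorem}

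\subsection*{From pretzel links to Montesinos links}
Write $L(e;r_1,\dots,r_N)$ for the numerator closure of the sum of rational tangles of slopes $r_1,\dots,r_N$, and $-e$, where $e\in\Z$ and $0<r_i<1$. A pretzel column with $n$ twists has slope $1/n$. Every Montesinos link has this form, and those with $N\leq2$ are two-bridge links.

\begin{theorem}\label{thm:montesinos}
Let $L=L(e;r_1,\dots,r_N)$ with $N\geq3$. Suppose that $L$ is odd-thin but not quasi-alternating. Then, after possibly mirroring, $e=1$ and the two largest slopes $r\geq r'$ satisfy
\[
n<\frac1{1-r}\leq\frac1{r'}<n+1\qquad\text{for some integer }n.
\]
\end{theorem}

Some exception is necessary, because of $11n50$. We do not determine which links in the exceptional range are odd-thin. The proofs use neither gauge theory nor Floer homology, so they also give a combinatorial proof of Greene's classification of quasi-alternating pretzel links.

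\subsection*{A guide to the sections}
Section~\ref{sec:algebra} computes the groups of Definition~\ref{def:M} and involves no topology. Section~\ref{sec:graphs} reviews $\Kho$, rewrites it in terms of Tait graphs, and shows that its lowest diagonal surjects onto that of suitable minors. Section~\ref{sec:pretzel} proves Theorem~\ref{thm:formula} and its corollaries. Section~\ref{sec:thin} proves the remaining theorems, and needs only the statements from Section~\ref{sec:pretzel}. The examples in Section~\ref{sec:examples} can be read at once.

\section{The algebra behind the torsion}\label{sec:algebra}

Throughout this section, $M=M(q;n_1,\dots,n_k)$ and $M_d$ is its part of degree $d$. The definition is symmetric in the variables, so we assume $n_1\leq n_2\leq\dots\leq n_k$.

\begin{lemma}\label{lem:modq}
The quotient $M/qM$ is the free $\Z/q$-module on the monomials with no exponent equal to $1$. If $n_1=0$, then $qM=0$.
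\end{lemma}

\begin{proof}
Modulo $q$, the relations \eqref{relB} disappear and the relations \eqref{relA} become the monomials with an exponent equal to $1$.

Suppose $n_1=0$. We show $qy^\beta=0$ by induction on $\beta_2$. For $\beta_2=0$ this is \eqref{relB}. Relation \eqref{relA} with $i=1$ reads $qy_2y^\beta=-\sum_{j\geq3}qy_jy^\beta$, which is the inductive step.
\end{proof}

\begin{lemma}\label{lem:two}
Let $k=2$, $q\geq2$, and $n_1\geq1$. Then $M_0\cong\Z/q$, $M_1\cong\Z/(q^2-1)$, and
\[
M_2\cong\begin{cases}0&\text{if }n_2=1,\\ \Z/q&\text{if }n_1=1<n_2,\\ \Z\oplus\Z/q&\text{if }n_1\geq2.\end{cases}
\]
For $d\geq3$, the group $M_d$ is free on the monomials with no exponent equal to $1$.
\end{lemma}

\begin{proof}
The only relation in degree $0$ is $q$. In degree $d\geq1$, the relations are
\[
y_1y_2^{d-1}+qy_2^d\quad(\text{if }d-1\leq n_2)\qquad\text{and}\qquad y_1^{d-1}y_2+qy_1^d\quad(\text{if }d-1\leq n_1).
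\]
For $d=1$, eliminating $y_1$ leaves $(1-q^2)y_2$. For $d=2$, eliminating $y_1y_2$ leaves $q(y_1^2-y_2^2)$, where $y_i^2=0$ if $n_i=1$. For $d\geq3$, each monomial with an exponent equal to $1$ occurs in exactly one relation, and each relation eliminates one such monomial.
\end{proof}

\begin{lemma}\label{lem:finite}
If $n_1\geq2$, then $M$ is infinite. If $q\geq2$, then $M$ is finite if and only if either $n_1=0$, or $n_1=1$ and $n_2\leq2$.
\end{lemma}

\begin{proof}
If $n_1\geq2$, the monomial $y_1^2\cdots y_k^2$ occurs in no relation. The case $n_1=0$ is covered by Lemma~\ref{lem:modq}. So let $n_1=1$ and $q\geq2$.

Suppose $n_2\geq3$. Define a functional $\varphi$ as follows. On monomials with $\beta_1=0$, let it be $1$ on $y_2^3\cdots y_k^3$ and $0$ on the others. For $\beta_1=0$, also put $\varphi(y_1y^\beta)=-q\sum_{j\neq1}\varphi(y_jy^\beta)$. Then $\varphi$ kills the relations \eqref{relA} with $i=1$. It kills all other relations because it vanishes on monomials with $\beta_j\leq1$ for some $j\neq1$. Hence $M$ is infinite.

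Suppose $n_2\leq2$, and work in $M\otimes\Q$. Monomials with two zero exponents vanish by \eqref{relB}. If $\beta_i=\beta_j=0$ for $i\neq j$, then \eqref{relA} now gives
\[
(y_i+qy_j)y^\beta=0=(y_j+qy_i)y^\beta.
\]
As $q^2\neq1$, every monomial with both an exponent $0$ and an exponent $1$ vanishes. Using \eqref{relA} with $i=1$, we see that $M\otimes\Q$ is spanned by the monomials with $\beta_1=0$ and all other exponents at least $2$. Such a monomial has the form $y_2^2\mu$, with $\mu$ a monomial in $y_3,\dots,y_k$. Relation \eqref{relA} for $i=2$ and $y^\beta=y_1\mu$ gives $y_1y_2\mu=0$. For $i=1$ and $y^\beta=y_2\mu$, it then gives $y_2^2\mu=0$.
\end{proof}

\section{The link invariant $\Kho$}\label{sec:graphs}

\subsection{The definition of $\Kho$}
We recall the construction from \cite{ORS}. Fix a diagram, and orient the surgery arc in the $0$-resolution of each crossing. Given a complete resolution with $c$ circles, let $U$ be the free abelian group of rank $c-1$ spanned by differences of circles. Place the exterior algebra $\Lambda U$ at the corresponding vertex of the cube. If the vertex has $h$ coordinates equal to $1$, then $\Lambda^gU$ lies in gradings
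\[
i=h-n_-,\qquad j=c-1-2g+h+n_+-2n_-.
\]
A merge induces the map that identifies the two circles. A split induces $\omega\mapsto(c_1-c_2)\wedge\tilde\omega$, where $c_1$ and $c_2$ are the new circles to the left and right of the arc, and $\tilde\omega$ is any lift of $\omega$.

One then multiplies the edge maps by signs. On most square faces the two composites are non-zero, and the product of the four signs is dictated by $d^2=0$. The exceptions are the \textbf{ladybug} faces, where two arcs lie on opposite sides of one circle with interleaved endpoints. Oriented ladybugs form two isotopy classes in $S^2$, and reversing one arc interchanges the classes. One requires the product of the signs to be $+1$ on one class and $-1$ on the other. The two possible conventions give isomorphic complexes \cite{ORS,Putyra}, and the homology is $\Kho(L)$.

Mirroring dualizes the theory \cite{PL}. So both notions of odd-thinness are preserved by mirroring.

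\subsection{A model on Tait graphs}
We need explicit signs. Descriptions of $\Kho$ by linear algebra on graphs are due to Bloom \cite{Bloom} and to Dancso and Licata \cite{DL}. What follows is a variant of theirs, and we verify its signs directly.

Let $G=(V,E)$ be the Tait graph of a connected diagram, with edges oriented arbitrarily. Identify each $A\subseteq E$ with the spanning subgraph $(V,A)$. Complete resolutions correspond to such \textbf{states} $A$: the circles bound a regular neighbourhood $\Sigma_A\subset S^2$ of $A$. Write $E=E_0\sqcup E_1$, where $E_\nu$ consists of the edges that are present in the $\nu$-resolution of their crossing. Then $h=|E_0\smallsetminus A|+|E_1\cap A|$.

Given an edge $e$, let $\xi_e\in\Hz(A)$ be its head minus its tail, and let $e^*\in H^1(A)$ record the coefficient of $e$ in a cycle. Put
\[
B(A)=\Lambda\big(H_1(A)\oplus\Hz(A)\big).
\]
For $e\notin A$, let $\iota_e\colon B(A)\to B(A\cup e)$ be the algebra map induced by inclusion. For $f\in A$, define $g_f\colon B(A)\to B(A\smallsetminus f)$ to be $\omega\mapsto\xi_f\wedge\tilde\omega$ if $f$ is a bridge of $A$, and left contraction with $f^*$ otherwise. Order $E_1$. On $C(G)=\bigoplus_AB(A)$, define
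\begin{equation}\label{eq:d}
d=\sum_{e\in E_1\smallsetminus A}(-1)^{|\{e'\in E_1\cap A\,:\,e'<e\}|}\,\iota_e+(-1)^{|E_1\cap A|}\sum_{f\in E_0\cap A}g_f.
\end{equation}
Grade $\Lambda^aH_1(A)\otimes\Lambda^b\Hz(A)$ by
\[
\Delta=|E_1\cap A|+b-a.
\]
The map $d$ raises both $h$ and $\Delta$ by one.

\begin{proposition}\label{prop:model}
$(C(G),d)$ is isomorphic to the reduced odd Khovanov complex, and
\[
\delta=\tfrac12\big(|V|-1-|E_0|+n_+\big)-\Delta.
\]
\end{proposition}

\begin{proof}
\emph{The square of $d$.} The maps $\iota$ commute with each other. Two maps $g_f$ and $g_{f'}$ visibly anticommute, except when neither edge is a bridge of $A$ but the two together form a cut. In that case $f'^*=\epsilon f^*$ on $H_1(A)$ and $\xi_f+\epsilon\xi_{f'}=0$ in $\Hz(A\smallsetminus\{f,f'\})$ for some sign $\epsilon$, so they anticommute again. The maps $\iota_e$ and $g_f$ visibly commute, except when $f$ is a bridge of $A$ but not of $A\cup e$. This is exactly the ladybug case, and both composites vanish. Hence $d^2=0$.

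\emph{The edge maps.} The Mayer--Vietoris sequence and Alexander duality give
\[
U=\Hz(\partial\Sigma_A)\cong\Hz(S^2\smallsetminus\Sigma_A)\oplus\Hz(\Sigma_A)\cong H^1(A)\oplus\Hz(A),
\]
where the region to the left of an edge $e\in A$ minus the region to its right corresponds to $e^*$. Let $H^1(A)$ act on $B(A)$ by right contraction and $\Hz(A)$ by right multiplication. Then $B(A)$ is a free right $\Lambda U$-module of rank one, generated by a volume form $o_A$ of $H_1(A)$. This identifies $B(A)$ with $\Lambda U$.

Orient the surgery arc of $e\in E_1$ along $e$. Orient that of $f\in E_0$ across $f$, with the head of $f$ on its left. The splits are the addition of an edge $e$ that closes a cycle, where $c_1-c_2=e^*$, and the deletion of a bridge $f$, where $c_1-c_2=\xi_f$. The maps $\iota$ and $g$ commute with the right actions. They send $o_A$ to $\pm o_{A'}$ for a merge and to $\pm o_{A'}\cdot(c_1-c_2)$ for a split, where $A'$ is the new state. So they are the edge maps of \cite{ORS}, each multiplied by a sign.

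\emph{The ladybugs.} Since $d^2=0$, it remains to check these signs on a ladybug face $(A,e,f)$. Let $z$ be a cycle in $A\cup e$ with $e^*(z)=1$, and put $\epsilon=f^*(z)=\pm1$. The product of the four signs does not depend on the volume forms. So we may use $o\wedge z$ for $A\cup e$, and one form $o$, of degree $l$ say, for the other three states. Then both maps $\iota_e$ have sign $+1$, while
\[
g_f(o\wedge z)=(-1)^l\epsilon\,o\qquad\text{and}\qquad g_f(o)=(-1)^l\,o\wedge\xi_f.
\]
Including the signs in \eqref{eq:d}, the product is $-\epsilon$. Now $\epsilon=1$ exactly when the head of the arc of $e$ lies on the part of the circle to the right of the arc of $f$. So ladybugs with equal $\epsilon$ are isotopic, and reversing one arc changes $\epsilon$. Thus $\epsilon$ distinguishes the two isotopy classes, as required.

\emph{The grading.} Let $b_0$ and $b_1$ be the ranks of $\Hz(A)$ and $H_1(A)$. The formula for $\delta$ follows from $c-1=b_0+b_1$, $g=b_1-a+b$, $b_0-b_1=|V|-1-|A|$, and $|A|=|E_0|-h+2|E_1\cap A|$.
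\end{proof}

\subsection{The lowest diagonal}
Write $\mathcal{H}^\Delta(G)$ for the homology of $C(G)$ in grading $\Delta$. We first adapt the spanning tree bound of Champanerkar and Kofman \cite{CK2} and Wehrli \cite{Wehrli}.

\begin{lemma}\label{lem:trees}
With any coefficients, $\mathcal{H}^\Delta(G)=0$ unless $\Delta=|E_1\cap T|$ for some spanning tree $T$.
\end{lemma}

\begin{proof}
Reordering $E_1$, or changing the sign of either sum in \eqref{eq:d}, gives an isomorphic complex. We suppress such changes. Let $\{1\}$ denote a shift that raises $\Delta$ by one. For an edge that is neither a loop nor a bridge, sorting the states by whether they contain it gives an exact sequence
\begin{align}
0\to C(G\smallsetminus f)\to &\,C(G)\to C(G/f)\to0 &&(f\in E_0),\label{eq:ses0}\\
0\to C(G/e)\{1\}\to &\,C(G)\to C(G\smallsetminus e)\to0 &&(e\in E_1).\label{eq:ses1}
\end{align}
For a bridge $f\in E_0$, the map $g_f$ is injective with cokernel $C(G/f)$. For a loop $f\in E_0$, it is surjective with kernel $C(G\smallsetminus f)$. For a bridge $e\in E_1$, the map $\iota_e$ is surjective with kernel $C(G/e)\{1\}$. For a loop $e\in E_1$, it is injective with cokernel $C(G\smallsetminus e)$. In these four cases, $C(G)$ is quasi-isomorphic to the stated kernel or cokernel. Now induct on the number of edges.
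\end{proof}

Let $\rk(G)$ be the size of a maximal forest contained in $E_1$. By Lemma~\ref{lem:trees}, the homology vanishes for $\Delta>\rk(G)$. We write
\[
\tau(G)=\mathcal{H}^{\rk(G)}(G).
\]

\begin{lemma}\label{lem:minors}
There is a surjection $\tau(G)\to\tau(G')$ whenever $G'$ is obtained from $G$ by
\begin{enumerate}
\item contracting an edge of $E_0$ (deleting it, if it is a loop) without changing $\rk$;
\item deleting an edge of $E_1$ without changing $\rk$; or
\item contracting a bridge of $G$ that lies in $E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For loops and bridges, the previous proof gives an isomorphism. Otherwise, use the long exact sequence of \eqref{eq:ses0} or \eqref{eq:ses1}. The term following $\tau(G')$ is $\mathcal{H}^{\rk(G)+1}(G\smallsetminus f)$ or $\mathcal{H}^{\rk(G)}(G/e)$, respectively. Both vanish by Lemma~\ref{lem:trees}.
\end{proof}

The last lemma is Khovanov's argument for adequate diagrams \cite{Kh2} in the present language.

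\begin{lemma}\label{lem:adequate}
Let $\nu\in\{0,1\}$. Suppose that the state $E_\nu$ has no bridges, and that every other edge joins two different components of $E_\nu$. Then $\mathcal{H}^\Delta(G)$ has positive rank for $\Delta=\operatorname{rank}\Hz(E_0)$ if $\nu=0$, and for $\Delta=\rk(G)$ if $\nu=1$.
\end{lemma}

\begin{proof}
The state $E_0$ has minimal $h$. A volume form of $\Hz(E_0)$ is killed by each $\iota_e$, which lowers the rank of $\Hz$, and by each $g_f$, which is a contraction.

The state $E_1$ has maximal $h$. A volume form of $H_1(E_1)$ spans a summand that meets no incoming map: each $\iota_e$ comes from a state with smaller $H_1$, and each $g_f$ has image in $b\geq1$. Its grading is $|E_1|-\operatorname{rank}H_1(E_1)=\rk(G)$.
\end{proof}

\section{Odd homology of pretzel links}\label{sec:pretzel}

Let $L=P(p_1,\dots,p_k,-q)$ be as in Theorem~\ref{thm:formula}. Its Tait graph $G$ consists of $k+1$ paths $\gamma_0,\dots,\gamma_k$, oriented from a vertex $s$ to a vertex $s'$. The path $\gamma_0$ has edges $e_1<\dots<e_q$, which make up $E_1$. For $i\geq1$, the path $\gamma_i$ has $p_i$ edges, all in $E_0$.

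A spanning tree contains $q-1$ or $q$ edges of $E_1$. By Lemma~\ref{lem:trees}, the homology with any coefficients lies in $\Delta\in\{q-1,q\}$. By the universal coefficient theorem, $\mathcal{H}^{q-1}(G)$ is therefore free. Since $|V|-1-|E_0|=q-k$, Proposition~\ref{prop:model} identifies $\Delta=q-1$ and $\Delta=q$ with the upper and lower diagonals.

\subsection{Simplifying the columns}
We replace each twist tangle by a shorter complex, as Khovanov does in the even theory \cite{Kh1}. To keep track of signs, we realize the result as a subcomplex.

Put $\theta=s'-s$ and $R=\Lambda(\theta)$. Given a state $A$, let $K_i$ be the set of edges of $\gamma_i$ missing from $A$, and let $S=\{i:K_i=\varnothing\}$. Then $H_1(A)$ is the group
\[
Z_S=\Big\{\sum_{i\in S}c_i\gamma_i\ :\ \sum c_i=0\Big\}.
\]
The group $\Hz(A)$ is generated by $\theta$ and the $\xi_e$ with $e\notin A$, subject to $\theta=\sum_{e\in K_i}\xi_e$ for all $i$. So $B(A)$ is the graded tensor product over $R$ of the algebras $\Lambda(\xi_e:e\in K_i)$ for $i\notin S$, together with
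\[
\Omega_S=\begin{cases}R&\text{if }S=\varnothing,\\ \Lambda Z_S,\text{ on which $\theta$ acts as zero,}&\text{otherwise.}\end{cases}
\]

Let $\alpha\in\Z^k$ with $-1\leq\alpha_i<p_i$, and let $0\leq m\leq q$. Consider the states with $K_0=\{e_{m+1},\dots,e_q\}$ and $|K_i|=\alpha_i+1$ for $i\geq1$. They all have the same set $S$. For $\omega\in\Omega_S$, define
\[
\langle\omega;\alpha,m\rangle=\sum_{\text{such states}}\omega\wedge\pi_m,\qquad\text{where }\pi_m=\xi_{e_{m+2}}\wedge\dots\wedge\xi_{e_q}\text{ and }\pi_{q-1}=\pi_q=1.
\]
Let $C'\subseteq C(G)$ be the span of these elements. Write $\varepsilon_i$ for the $i$th unit vector of $\Z^k$.

\begin{proposition}\label{prop:small}
$C'$ is a subcomplex, and its inclusion is a quasi-isomorphism. The differential is
\begin{equation}\label{eq:small}
(-1)^md\langle\omega;\alpha,m\rangle=\sum_{i=1}^k\langle\omega_i;\alpha+\varepsilon_i,m\rangle+\langle\omega_0;\alpha,m+1\rangle.
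\end{equation}
Here $\omega_0=\omega\wedge\theta$ if $m<q-1$, and $\omega_0=\omega$ if $m=q-1$. For $i\geq1$, the element $\omega_i$ is the left contraction of $\omega$ with the coefficient of $\gamma_i$ if $i\in S$ and $|S|\geq2$, and is $\theta\wedge\omega$ otherwise. Terms with indices out of range are omitted, and $\theta=0$ in any term whose own set $S$ is non-empty.
\end{proposition}

\begin{proof}
Adding $e_l$ with $l>m+1$ kills $\pi_m$. For $m<q-1$, adding $e_{m+1}$ turns $\pi_m$ into $\theta\wedge\pi_{m+1}$. Next, consider the deletion of an edge $f$ from $\gamma_i$. If $i\in S$ and $|S|\geq2$, this is a contraction that does not depend on $f$. Otherwise $f$ is a bridge, and a target state receives the factor $\sum_{f\in K_i}\xi_f=\theta$. This proves \eqref{eq:small}.

For each path, let $N_i=\bigoplus_{K\subseteq\gamma_i}\Lambda(\xi_e:e\in K)$. This is a complex of right $R$-modules, with $\theta$ acting as $\sum_{e\in K}\xi_e$, as follows.
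\begin{itemize}
\item For $i\geq1$, it is the graded tensor product of the complexes $\Z\to\Lambda(\xi_f)$, $1\mapsto\xi_f$. Its homology is $\Z$, generated by the unit of the summand $K=\gamma_i$. Let $N_i'$ be generated over $R$ by the sums $\sum_{|K|=l}1_K$ for $0\leq l\leq p_i$. This is the subcomplex $\Z\to R\to\dots\to R$, in which each map sends $1$ to $\theta$.
\item For $i=0$, it is the tensor product of the complexes $\Lambda(\xi_e)\to\Z$, $1\mapsto1$. Its homology is $\Z$, generated by $\xi_{e_1}\wedge\dots\wedge\xi_{e_q}=\theta\wedge\pi_0$. Let $N_0'$ be generated over $R$ by the $\pi_m$. This is the subcomplex $R\to\dots\to R\to\Z$, whose maps send $1$ to $\pm\theta$, except the last, which is onto.
\end{itemize}
In both cases, $N_i'\subseteq N_i$ is a quasi-isomorphism and contains the summand $K=\varnothing$. For $K\neq\varnothing$, the monomials omitting the first edge of $K$ form an $R$-basis of $\Lambda(\xi_e:e\in K)$. These bases contain the units and the $\pi_m$ with $m<q$. Hence $N_i/N_i'$ is a bounded acyclic complex of free $R$-modules, and so is contractible.

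Now pass from $C(G)$ to $C'$ by replacing $N_i$ with $N_i'$, one index at a time. Each stage is a subcomplex, by the calculation in the first paragraph. Filter the quotient of two consecutive stages by the contribution of the other paths to $h$. The associated graded complex is a sum of complexes $(N_i/N_i')\otimes_RQ$ with differential $\pm d\otimes1$, for certain $R$-modules $Q$. These are acyclic.
\end{proof}

\subsection{The two diagonals}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The complex $C'$ lies in $\Delta\leq q$, so the lower diagonal is a cokernel. A basis in grading $\Delta=q$ consists of
\[
u_{\alpha,m}=\langle\theta;\alpha,m\rangle\quad(\text{all }\alpha_i\geq0,\ m<q)\qquad\text{and}\qquad v_\alpha=\langle1;\alpha,q\rangle.
\]
A basis in grading $\Delta=q-1$ consists of the elements $\langle1;\alpha,m\rangle$ with $m<q$, and the elements $\langle\gamma_i-\gamma_0;\alpha,q\rangle$ with $\alpha_i=-1$. By \eqref{eq:small}, the latter map to $\pm v_{\alpha+\varepsilon_i}$. Up to sign, the former have the following images.
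\[
\begin{array}{l|c|c}
&m<q-1&m=q-1\\\hline
\text{no }\alpha_i=-1&\sum_iu_{\alpha+\varepsilon_i,m}+u_{\alpha,m+1}&\sum_iu_{\alpha+\varepsilon_i,m}+v_\alpha\\
\text{exactly one }\alpha_i=-1&u_{\alpha+\varepsilon_i,m}&u_{\alpha+\varepsilon_i,m}+v_\alpha\\
\text{at least two }\alpha_i=-1&0&v_\alpha
\end{array}
\]
So $v_\alpha$ vanishes in the cokernel if $\alpha$ has an entry $0$ or two entries $-1$. Every other $v_\alpha$ occurs in exactly one relation, which eliminates it.

Let $F=\Z[x_1,\dots,x_k]/(x_1^{p_1},\dots,x_k^{p_k})$ and $X=x_1+\dots+x_k$. The top left entry of the table identifies the group generated by the $u_{\alpha,m}$ with $F$, via $u_{\alpha,m}=(-X)^mx^\alpha$. The remaining relations are:
\begin{enumerate}
\item[(a)] $X^mx^\alpha$, where $0\leq m\leq q-2$ and $\alpha$ has a zero entry;
\item[(b)] $X^{q-1}x^\alpha$, where $\alpha$ has at least two zero entries;
\item[(c)] $X^qx^\alpha$, where $\alpha$ has a zero entry.
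\end{enumerate}
If $\alpha_i=0$, then $X^mx^\alpha$ equals $x_i^mx^\alpha$ plus terms of lower degree in $x_i$. So the relations (a) span the same subgroup as the monomials with some exponent at most $q-2$. The quotient by (a) is free on
\[
y^\beta:=(x_1\cdots x_k)^{q-1}x^\beta,\qquad0\leq\beta_i\leq p_i-q.
\]
In this quotient, the relation (c) with $\alpha_i=0$ becomes
\[
\Big(x_i^q+q\,x_i^{q-1}\sum_{j\neq i}x_j\Big)x^\alpha.
\]
If $\alpha_j\geq q-1$ for all $j\neq i$, this is \eqref{relA}. If one such $\alpha_j$ equals $q-2$ and the others are at least $q-1$, it is \eqref{relB}. In all other cases it is zero. For $q\geq2$, all relations \eqref{relA} and \eqref{relB} arise in this way, and (b) is a consequence of (a). For $q=1$, the relations (c) are \eqref{relA} and the relations (b) are \eqref{relB}. Finally, $u_{\alpha,0}$ has degree $|\alpha|+k$, so $y^\beta$ has degree $|\beta|+kq$. This proves (1).

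For (2), put $D=\Delta-q+1$. The differential preserves $h-D$. So the sum of $(-1)^Dt^{h-D}$ over a basis of $C'$ equals $P_{\mathrm{upper}}-t^{-1}P_{\mathrm{lower}}$, where $P$ denotes Poincar\'e polynomials. For fixed $S$, this sum is a product of the following factors.
\begin{itemize}
\item A path $\gamma_i$ with $i\geq1$ contributes $1$ if $i\in S$, and $t[p_i]$ otherwise.
\item The path $\gamma_0$ contributes $-t^{q-1}$ if $0\in S$, and $[q]$ otherwise.
\item $\Omega_S$ contributes $1-t^{-1}$ if $S=\varnothing$, and $(1-t)^{|S|-1}$ otherwise.
\end{itemize}
Note that $[q]-(1-t)t^{q-1}=\overline{Y}_q$. Summing over $S$ gives
\[
\frac{\overline{Y}_q\prod_iY_{p_i}-t^k[q]\prod_i[p_i]}{1-t}+(1-t^{-1})\,t^k[q]\prod_i[p_i]=\chi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:borderline} and~\ref{cor:three}]
The lower diagonals are given by Theorem~\ref{thm:formula} and Lemmas~\ref{lem:modq} and~\ref{lem:two}. For the upper diagonals, put $w=1-t+t^2$. Then $(1-t)Y_n=w-t^{n+1}$, $(1-t)\overline{Y}_q=1-wt^{q-1}$, and $(1-t)^2=w-t$. For $k=2$, we obtain
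\begin{align*}
(1-t)^4\chi&=(1-wt^{q-1})(w-t^{p+1})(w-t^{r+1})-wt(1-t^q)(1-t^p)(1-t^r)\\
&=(w-t)\Big(w(1-t^q)(1-wt^{q-1})-t^{2q-1}(w-t^{p-q+1})(w-t^{r-q+1})\Big).
\end{align*}
Hence $\chi=W-t^{2q-1}Y_{p-q}Y_{r-q}$. It remains to add $t^{2q-1}\rho$. Here $\rho=0$ in cases (1) and (2), and $\rho=Y_{p-q}Y_{r-q}-1-t^2$ in case (3).
\end{proof}

\section{Odd-thin Montesinos links}\label{sec:thin}

The mirror of $L(e;r_1,\dots,r_N)$ is $L(N-e;1-r_1,\dots,1-r_N)$. We use the constructive half of the classification of quasi-alternating Montesinos links, which is proved by resolving crossings \cite{CO,QCQ}; see also \cite{Issa}.

\begin{theorem}\label{thm:known}
Let $N\geq3$. The link $L(e;r_1,\dots,r_N)$ is quasi-alternating if $e\leq0$, or if $e=1$ and $r_i+r_j>1$ for some $i\neq j$.
\end{theorem}

Recall the Tait graph $\Gamma(r)$ of the standard diagram of a rational tangle of slope $\pm r$, where $r>0$. It has two terminals $s$ and $s'$, and $\Gamma(1)$ is a single edge. Adding an edge in parallel adds $1$ to $r$, while adding an edge in series adds $1$ to $1/r$. The edges lie in $E_0$ for slope $r$ and in $E_1$ for slope $-r$. Tangle sum corresponds to parallel composition. For $0<r<1$, this recursion gives three properties.
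\begin{enumerate}
\item[(i)] Every edge lies on an embedded path from $s$ to $s'$, and no edge joins $s$ to $s'$.
\item[(ii)] There is an embedded path of length $\lceil1/r\rceil$ from $s$ to $s'$.
\item[(iii)] There are $\lfloor1/r\rfloor$ bridges separating $s$ from $s'$.
\end{enumerate}

\begin{lemma}\label{lem:middle}
If $2\leq e\leq N-2$, then $L(e;r_1,\dots,r_N)$ is not rationally odd-thin.
\end{lemma}

\begin{proof}
Use the diagram in which $e$ of the slopes $r_i$ are replaced by $r_i-1$. Each of $E_0$ and $E_1$ is then the edge set of a parallel composition of at least two graphs $\Gamma(r)$ with $0<r<1$. By (i), Lemma~\ref{lem:adequate} applies for both values of $\nu$. If $E_1$ meets $l$ vertices other than $s$ and $s'$, then $\operatorname{rank}\Hz(E_0)=l$ and $\rk(G)=l+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:montesinos}]
By Theorem~\ref{thm:known}, Lemma~\ref{lem:middle}, and mirroring, we may assume that $e=1$ and $r+r'\leq1$. Thus $1/(1-r)\leq1/r'$. If the conclusion fails, an integer lies between these two numbers, so
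\[
2\leq q:=\Big\lceil\frac1{1-r}\Big\rceil\leq\frac1{r'}.
\]
Use the diagram in which $r$ is replaced by $r-1$. Its Tait graph $G$ is the parallel composition of $\Gamma(1-r)$, with edges in $E_1$, and $N-1\geq2$ graphs $\Gamma(r_i)$, with edges in $E_0$. As in the previous proof, Lemma~\ref{lem:adequate} with $\nu=0$ gives $\mathcal{H}^{\rk(G)-1}(G)\neq0$.

By (iii), each of the graphs $\Gamma(r_i)$ can be contracted onto a path of length $q$. This never identifies $s$ with $s'$, so it preserves $\rk$. By (ii), we can delete edges of $\Gamma(1-r)$ to obtain a spanning tree of it in which $s$ and $s'$ are at distance $q$. This also preserves $\rk$. The edges of this tree off the path from $s$ to $s'$ are bridges of the whole graph, and we contract them.

The result is the Tait graph of $P(q,\dots,q,-q)$. By Lemma~\ref{lem:minors} and Corollary~\ref{cor:borderline}, the group $\mathcal{H}^{\rk(G)}(G)$ surjects onto $\Z/q$. So $\Kho(L)$ meets two diagonals, a contradiction.
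\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pretzel}]
Quasi-alternating links are odd-thin. Conversely, write an odd-thin pretzel link as $L(e;r_1,\dots,r_N)$. Each $r_i$ equals $1/n$ or $1-1/n$ for an integer $n\geq2$, and the same holds for the mirror. If $N\leq2$, the link is either non-split alternating or the two-component unlink, and the latter is not even rationally odd-thin. If $N\geq3$, the exceptional case of Theorem~\ref{thm:montesinos} cannot occur. Indeed, it forces $r'\leq\frac12$, and then $1/r'$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $L$ be a rationally odd-thin pretzel link that is not quasi-alternating. As above, $N\geq3$, and we may assume that $e=1$ and $r+r'\leq1$. There are two cases.
\begin{itemize}
\item If $r\geq\frac12$, write $r=1-1/q$. Then $L=P(p_1,\dots,p_k,-q)$ with $k\geq2$ and $2\leq q\leq\min p_i$.
\item If $r<\frac12$, then $L=P(p_1,\dots,p_k,-1)$ with $k\geq3$ and all $p_i\geq3$.
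\end{itemize}
The lowest term of $\chi$ is $1$ in the first case and $t$ in the second. So the upper diagonal has positive rank, and such a link is rationally odd-thin exactly when $M$ is finite. By Lemma~\ref{lem:finite}, this excludes the second case and gives the stated conditions in the first. Finally, no link in the first case is quasi-alternating, since $M_0\cong\Z/q$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Two torus knots]
For $q=2$, we have $W=1+t^2+t^3+t^5$. The knot $T(3,4)=P(3,3,-2)$ has upper diagonal $1+t^2+t^5$, and its lower diagonal is $\Z/2$ and $\Z/3$ in degrees $4$ and $5$. The knot $T(3,5)=P(3,5,-2)$ has upper diagonal $1+t^2$, and its lower diagonal is $\Z/2$, $\Z/3$, $\Z/2$, and $\Z$ in degrees $4$ to $7$. Their $3$-torsion is the first instance of the group $\Z/(q^2-1)$.
\end{example}

\begin{example}[A check on the signs]
The knot $T(3,4)$ is also $P(3,3,2,-1)$, so $M(1;2,2,1)$ must contain the same torsion. Monomials with two zero exponents vanish. In degree $2$, any two of $y_1y_2$, $y_1y_3$, and $y_2y_3$ sum to zero, which gives $\Z/2$. In degree $3$, put $\mu=y_1y_2y_3$. Four of the relations give $y_1^2y_3=y_2^2y_3=-\mu$ and $y_1^2y_2=y_1y_2^2=\mu$. The last one reads $\mu+y_1^2y_2+y_1y_2^2=3\mu$, which gives $\Z/3$.
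\end{example}

\begin{example}[What the even theory sees]
For $P(3,3,-3)$, the upper diagonal is $1+t+t^2+2t^3+t^4+t^5+2t^6$, and the lower diagonal is $\Z/3$ in degree $6$. Odd and even Khovanov homology agree modulo $2$ \cite{ORS}. So whenever $q$ is odd, the links of Corollary~\ref{cor:borderline} have thin even homology over $\Z/2$, and hence over $\Q$.

In case (3) of Corollary~\ref{cor:three}, the two diagonals have dimensions $q^2$ and $(p-q)(r-q)$ modulo $2$ if $q$ is even, and one less each if $q$ is odd; compare \cite{Manion}. This dependence on parity records which of $q$ and $q^2-1$ is even.
\end{example}

\begin{example}[The exceptional range]
Up to mirroring, Greene's knot $11n50$ is $L(1;\frac35,\frac25,\frac13)$. It is odd-thin but not quasi-alternating \cite{Greene}. Here $1/(1-r)=1/r'=\frac52$, as Theorem~\ref{thm:montesinos} allows.
\end{example}

\end{document}
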